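\documentclass{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfo}{\mathfrak{o}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathrm{N}}
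\newcommand{\sm}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Artin formalism for plectic points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be a modular elliptic curve over a totally imaginary number field, with split multiplicative reduction at a set $S$ of primes above $p$. We show that the Mazur--Tate elements of $E$ have a weighted leading term, which is a polynomial in one variable for each prime of $S$. Its coefficients compute the central $L$-value and the squares of the Fornea--Gehrmann plectic invariants attached to the subsets of $S$, and it is multiplicative under abelian base change. This allows us to compare plectic invariants over base fields of different signatures. We deduce cases of the algebraicity conjecture for these invariants, and of the expected Gross--Zagier criterion, over base fields with complex places. They include complex cubic fields in rank one, and totally complex fields in arbitrarily large rank.
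\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Heegner points prove the rank part of the Birch and Swinnerton-Dyer conjecture for many elliptic curves of analytic rank one. Their construction needs a totally real field $F$ and a CM extension $K/F$. Darmon \cite{Dar} found that their $p$-adic description still makes sense for real quadratic fields, and his construction has been extended to all quadratic extensions of number fields \cite{GMS,GMM}. Fornea and Gehrmann \cite{FG1} carry it out at $r$ primes $\mfp_1,\dots,\mfp_r$ at once. They obtain a \emph{plectic point} in the completed tensor product of the groups $E(K_{\mfp_i})$, which should be the determinant of $r$ global points when the rank is $r$.

These objects are tied to $p$-adic $L$-functions. Let $Q_\chi^I$ be the \emph{plectic invariant} attached to a set $I$ of primes and an anticyclotomic character $\chi$. It is the component of the plectic point on which all the local conjugations act by $-1$. By \cite{FG1}, and in general by Hern\'andez and Molina \cite{HM}, the leading term of an anticyclotomic $p$-adic $L$-function at an exceptional zero is the product of such an invariant and of the Tate periods at the split primes.

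The main question is whether $Q_\chi^I$ comes from global points. The known results compare it with Heegner points by factoring a $p$-adic $L$-function. Bertolini and Darmon \cite{BD09} did this for genus characters of real quadratic fields, and Fornea and Gehrmann \cite{FG2} for plectic points over polyquadratic CM fields. In both cases the base field is totally real, as it is in the recent work \cite{For}. Much less is known when $F$ has a complex place, where there is no Shimura variety and Hida families may have very few classical points; see \cite{Ven} for base change to imaginary quadratic fields.

Anticyclotomic $p$-adic $L$-functions alone do not suffice to compare invariants over different fields. Suppose that $\mfp$ splits into $g$ primes in an extension $K'/K$. Along the anticyclotomic tower of $K$, the $p$-adic $L$-function of $E/K'$ then vanishes to order at least $2g$, whatever the rank is, because anticyclotomic characters kill the Tate period. The formula of \cite{HM} for a Darmon point over $K'$ reduces to $0=0$.

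We get around this by using characters that are not self-dual. At each prime $\mfp$ we move in an anticyclotomic direction $t_\mfp$, to which we give weight one, and in the unramified direction, to which we give weight two. There are usually too few $\Z_p$-extensions for this, so we use limits of characters that are tamely ramified at auxiliary primes. The key fact is that the term of lowest weight depends only on the local behaviour of the characters. Here is a simplified form of Theorems \ref{thm:poly}, \ref{thm:coeff} and \ref{thm:artin}.

\begin{thmA}
Let $F$ be any number field, $K/F$ a totally imaginary quadratic extension and $E/F$ a modular elliptic curve. Let $S$ be a non-empty set of primes above $p$ that are inert in $K$ and of multiplicative reduction, and let $\chi$ be an anticyclotomic character of finite order, unramified at $S$. The weighted leading term of the Mazur--Tate elements of $E/K$ at $\chi$ is the polynomial
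\[
\cP_{K,\chi}=c_\emptyset\frac{L(E/K,\chi,1)}{\Omega}\prod_{\mfp\in S}X_\mfp+\sum_{\emptyset\neq I\subseteq S}c_I\;t_I(Q_\chi^I)^2\prod_{\mfp\in S\setminus I}X_\mfp,\qquad c_I\in\Qb^\times,
\]
where $Q^I_\chi=0$ unless the root number is $(-1)^{\#I}$. If $K'/K$ is abelian and $K'/F$ is Galois, then $\cP_{K',\chi\circ\N}$, restricted to the directions coming from $K$, is a non-zero algebraic multiple of $\prod_\nu\cP_{K,\chi\nu}$, where $\nu$ runs over the characters of $\Gal(K'/K)$.
\end{thmA}

The polynomial $\cP_{K,\chi}$ is defined for every character of finite order, and its definition involves neither a quaternion algebra nor a quadratic extension. So it relates plectic invariants that live on unrelated locally symmetric spaces. Starting from a CM extension we obtain the following (Theorems \ref{thm:rankone} and \ref{thm:higher}).

\begin{thmB}
Let $F$ be totally real, let $S=\{\mfp\}$, and let $F'/F$ be an extension of any signature that does not contain $K$ and over which $E$ is modular. Put $K'=F'K$ and $\chi'=\chi\circ\N$.
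\begin{itemize}
\item[(i)] Assume that $K'/F$ is solvable and Galois, that $L(E/K,\chi,s)$ has sign $-1$, and that $\mfp'$ is a prime of $F'$ above $\mfp$ with $F'_{\mfp'}=F_\mfp$. Then the invariant of the Darmon point attached to $(K'/F',\chi',\mfp')$ is an algebraic multiple of the image of a global point. If $\chi^2\neq1$, it is non-zero if and only if $L(E/K',\chi',s)$ has a simple zero at $s=1$.
\item[(ii)] Assume that $F'/F$ is polyquadratic of degree $r$, that $\mfp$ splits completely in $F'$ and that $F_\mfp=\Q_p$. Then the plectic invariant attached to $(K'/F',\chi')$ and the $r$ primes above $\mfp$ is an algebraic multiple of a determinant of global points. If it is non-zero, the analytic and algebraic ranks are both $r$.
\end{itemize}
\end{thmB}

Part (i) applies to every complex cubic field $F'$, with $K'$ its Galois closure. Part (ii) gives non-zero algebraic plectic invariants of unbounded rank over totally complex fields (Corollary \ref{cor:many}). We also compute one coordinate of plectic invariants over ring class fields of imaginary quadratic fields (Remark \ref{rem:class}). For curves that do not come from a totally real field we obtain a proportionality as $K$ varies (Theorem \ref{thm:vary}). None of this uses Oda's conjecture on the equality of automorphic and Tate periods, which is assumed in \cite{HM}.

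The conjectures remain open in general. The global points in Theorem B are Heegner points. As in \cite{HM}, we control the invariant $Q^I_\chi$ and not the whole plectic point. We do not compute the algebraic constants.

Several ingredients come from elsewhere. Limits over auxiliary primes go back to Taylor--Wiles patching, and Kriz and Nordentoft \cite{KN} build $p$-adic $L$-functions out of the tame elements of Mazur and Tate \cite{MT}. Our use of extensions of the Steinberg representation follows \cite{Spi,DS18}. Gehrmann \cite{Geh} applies Artin formalism to automorphic $\cL$-invariants. The polynomial $\cP_{K,\chi}$ is an analogue of the characteristic polynomial of the Gross regulator matrix \cite{DS19}.

\section{Setup and notation}

Fix a prime $p$ and embeddings of $\Qb$ in $\C$ and $\C_p$. For a number field $L$, let $\A_L^\infty$ be the finite adeles, $\A_L^{S\cup\infty}$ the finite adeles outside $S$, and $C_L$ the idele class group. Let $v_\mfp$ be the valuation of $L_\mfp$ and $\mfo_\mfp$ its ring of integers. We use the additive character $\psi=\psi_\Q\circ\mathrm{Tr}_{L/\Q}$ and self-dual additive measures. We write $C_c(X,R)$ for the locally constant functions with compact support.

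An elliptic curve $E/L$ is \emph{modular} if it corresponds, at every place, to a cuspidal representation $\Pi$ of $\PGL_2(\A_L)$ of parallel weight two. All our curves have a prime of multiplicative reduction. Hence they have no complex multiplication, and they remain modular over solvable Galois extensions \cite{Lan}.

From now on $L$ is totally imaginary, $E/L$ is modular, $S$ is a set of primes above $p$ of split multiplicative reduction, and $\chi$ is a character of $C_L$ of finite order. Put
\[
S_\chi=\{\mfp\in S:\chi_\mfp=1\}.
\]
We let $\cO$ be the ring of integers of a large enough finite extension of $\Q_p$.

Let $D_\mfp$ be the group of automorphisms of $L$ that fix $\mfp$ and preserve $\Pi$. We call a non-zero continuous homomorphism $t_\mfp:L_\mfp^\times\to\Z_p$ \emph{odd} if
\[
\sum_{\sigma\in D_\mfp}t_\mfp\circ\sigma=0 .
\]
This holds if $E$ is defined over a subfield $F$ with $L/F$ Galois and $t_\mfp$ is trivial on the completion of $F^\times$. We fix an odd $t_\mfp$ for each $\mfp\in S$. We write $x\doteq y$ if $x=cy$ for some $c\in\Qb^\times$ that does not depend on the $t_\mfp$.

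For a character $\xi$ of $L_\mfp^\times$ of finite order, put
\[
\gamma_\mfp(\xi)=\lim_{m\to\infty}\int_{\mfp^{-m}}\xi(x)\psi(x)\,dx .
\]
This is Tate's factor $\gamma(0,\xi^{-1},\psi)$. It is algebraic, and it vanishes only for $\xi=1$. If $\mfp\in S$, $\xi$ is unramified and $\mathfrak d$ is the local different, then
\begin{equation}\label{eq:gamma}
\gamma_\mfp(\xi)=\N(\mathfrak d)^{1/2}\,\xi(\mathfrak d)^{-1}\bigl(1-\xi(\mfp)^{-1}\bigr)L_\mfp(E,\xi,1).
\end{equation}
Let $\lambda$ be a prime of good reduction and norm $q$, unramified over a rational prime $\ell\neq p$. For a tame character $\xi$ of $L_\lambda^\times$ put
\[
P_\lambda(x)=1-\frac{a_\lambda(E)}{q}x+\frac{x^2}{q},\qquad \tau_\lambda(\xi)=-\sum_{u\in(\mfo_\lambda/\lambda)^\times}\xi(u)\psi(u/\ell).
\]
If $\xi$ is unramified then $\tau_\lambda(\xi)=1$ and $L_\lambda(E,\xi,1)=P_\lambda(\xi(\lambda))^{-1}$.

\section{Families of characters}

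A \emph{family} consists of a multiplicatively written group $H\simeq\Z_p^k$, elements $\alpha_\mfp,\beta_\mfp\in H$ for $\mfp\in S$, and, for all large $n$, a finite set of primes $\Sigma_n$ and a continuous homomorphism $\rho_n:C_L\to H/H^{p^n}$. We require that:
\begin{itemize}
\item[(a)] $\rho_n(x)=\alpha_\mfp^{t_\mfp(x)}\beta_\mfp^{v_\mfp(x)}$ for $\mfp\in S$ and $x\in L_\mfp^\times$;
\item[(b)] $\rho_n$ is unramified outside $S\cup\Sigma_n$, and each prime lies in only finitely many $\Sigma_n$;
\item[(c)] the numbers $e_n=\prod_{\lambda\in\Sigma_n}P_\lambda(\chi(\lambda))$ have bounded $p$-adic valuation.
\end{itemize}
A subsequence of a family is again a family, after reducing its $j$-th term modulo $H^{p^j}$. Two families have a product, with group $H\times H'$ and sets $\Sigma_n\cup\Sigma_n'$.

Put $\Lambda=\cO[[H]]$ and $\Lambda_n=\cO[H/H^{p^n}]$. Let $\hat\Lambda$ be the completion of $\Lambda[1/p]$ at its augmentation ideal; it is a power series ring in $k$ variables over $\cO[1/p]$. In each of these rings $\mfm$ denotes the augmentation ideal. We set
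\[
A_\mfp=\alpha_\mfp-1,\qquad B_\mfp=\beta_\mfp-1 .
\]

\begin{lemma}\label{lem:primes}
Let $L'/L$ be a finite Galois extension, $m\geq1$, $\Sigma$ a finite set of primes and $b:\prod_{v\in\Sigma}L_v^\times\to\Z_p$ a continuous homomorphism. For every large enough $e$ there are primes $\lambda_n$ and homomorphisms $b_n:C_L\to\Z/p^n$ with the following properties. The prime $\lambda_n$ has degree one and norm $\equiv1\pmod{p^n}$, and splits completely in $L'$. The homomorphism $b_n$ is unramified outside $\Sigma\cup\{\lambda_n\}$ and extends $p^eb$. The valuations of $P_{\lambda_n}(\zeta)$, for $\zeta\in\mu_m$, are bounded.
\end{lemma}

\begin{proof}
Enlarge $\Sigma$, with $b$ trivial at the new primes, so that it generates the class group. Let $U$ be the group of $\Sigma$-units, and fix an isomorphism $\Z_p(1)\simeq\Z_p$. The Kummer map
\[
\Gal(\Qb/L'(\mu_{p^\infty}))\longrightarrow\Hom(U,\Z_p)
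\]
has open image. So for large $e$ some element $g$ maps to $-p^eb|_U$.

The field $M=L'(\mu_{p^\infty},U^{1/p^\infty})$ is metabelian over $L'$. By Serre's open image theorem, $\Gal(\Qb/M)$ acts on $T_pE$ through an open subgroup of $\SL_2(\Z_p)$. Multiplying $g$ by an element of this group, we may assume that $g$ has no eigenvalue in $\mu_m$.

Choose $\lambda_n\notin\Sigma$ of degree one with Frobenius $g$ in $L'(E[p^n],U^{1/p^n})$. The $p^n$-th power residue symbol gives a homomorphism $\mfo_{\lambda_n}^\times\to\Z/p^n$ that equals $-p^eb$ on $U$. Together with $p^eb$, it defines a homomorphism on
\[
\Bigl(\mfo_{\lambda_n}^\times\times\prod_{v\in\Sigma}L_v^\times\Bigr)\Big/U,
\]
which is a quotient of $C_L$. Finally, $P_{\lambda_n}(\zeta)$ is congruent modulo $p^n$ to the non-zero number $\det(1-\zeta g\mid T_pE)$.
\end{proof}

Apply the lemma to each $t_\mfp$ and each $v_\mfp$, extended by zero to a set $\Sigma\supseteq S$. We get a family with $H=\Z_p^{2\#S}$ in which the $\alpha_\mfp,\beta_\mfp$ are the $p^e$-th powers of a basis. We call it a \emph{free family}. Its characters are trivial at $\Sigma\setminus S$, its auxiliary primes have degree one and split in $L'$, and (c) holds for all characters of order dividing $m$.

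\section{Mazur--Tate elements attached to modular elliptic curves}

\subsection{Fundamental classes}\label{sec:fund}

Let $d$ be the number of complex places of $L$. Let $W\subset(\A_L^\infty)^\times$ be a compact open subgroup such that $L^\times\cap W$ is torsion-free, hence isomorphic to $\Z^{d-1}$. Let $\cF$ be a union of cosets of $W$, one in each $L^\times$-orbit. Capping $\one_\cF$ with a generator of $H_{d-1}(L^\times\cap W,\Z)$ and corestricting, we obtain the fundamental class
\[
\eta\in H_{d-1}\bigl(L^\times,C_c((\A_L^\infty)^\times/W,\Z)\bigr).
\]
Once an orientation is fixed, it is independent of $\cF$ and compatible with shrinking $W$; see \cite{Spi} and \cite[\S3]{HM}.

\begin{lemma}\label{lem:dies}
Let $W=W_\mfp W^\mfp$, where $W^\mfp$ contains no root of unity of $L$ other than $1$. Extension by zero sends $\eta$ to $0$ in
\[
H_{d-1}\bigl(L^\times,\,C_c(L_\mfp,\Z)\otimes C_c((\A_L^{\mfp\cup\infty})^\times/W^\mfp,\Z)\bigr).
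\]
\end{lemma}

\begin{proof}
We may take $W_\mfp=\mfo_\mfp^\times$. Let $u$ generate $L^\times\cap L_\mfp^\times W^\mfp$ modulo $L^\times\cap W$, with $v_\mfp(u)>0$. We can choose $\cF=(\mfo_\mfp\setminus u\mfo_\mfp)\times\cF^\mfp$. Then $\one_\cF=(1-u)(\one_{\mfo_\mfp}\otimes\one_{\cF^\mfp})$. The function in brackets is invariant under $L^\times\cap W$, and $u$ acts trivially on the homology of $L^\times$.
\end{proof}

\subsection{Interpolation properties}

In this section $G=\PGL_2$, and we identify $a$ with $\sm a001$. Let $U=U_0(\mathfrak n)$, where $\mathfrak n$ is the conductor of $E$, and let $\Delta_0=\mathrm{Div}^0(\PP^1(L))$. The groups
\[
H^{i-1}\bigl(G(L),\Hom(\Delta_0,\Maps(G(\A_L^\infty)/U,\Z))\bigr)
\]
compute, after tensoring with $\Q$, the compactly supported cohomology $H^i_c$ of level $U$. For $i=d$ the $\Pi$-eigenspace has dimension one. Let $\phi$ be an integral class that spans it.

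Let $g\in G(\A_L^\infty)$ satisfy $g^{-1}Wg\subseteq U$, and let $\xi:(\A_L^\infty)^\times/L^\times W\to R^\times$ be a character with values in a commutative ring. Restrict $\phi$ to $L^\times$, evaluate it at $\infty-0$, and cap it with $\xi\cdot\eta$ using the pairing $(\varphi,h)\mapsto\sum_{a\bmod W}h(a)\varphi(ag)$. We obtain an element
\[
\langle\phi,\xi\rangle_{g,W}\in R,
\]
and we extend this notation linearly in $g$. For $R=\C$ it is a Hecke integral (see \cite{Hid,Dep}):
\begin{equation}\label{eq:hecke}
\langle\phi,\xi\rangle_{g,W}=\frac{1}{\Omega_0\vol(W)}\prod_{v\nmid\infty}\int_{L_v^\times}\cW_v(ag_v)\xi_v(a)\,d^\times a .
\end{equation}
Here $\cW_v$ is the new Whittaker function, normalized to take algebraic values, $\vol(\mfo_v^\times)=1$, and the product is defined by analytic continuation. The constant $\Omega_0\in\C^\times$ depends only on $\phi$.

\begin{proposition}\label{prop:interp}
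There is $\Omega\in\Omega_0\Qb^\times$, depending on $S$ and $\chi$, with the following property. Given a family and a large $n$, define $\Theta_n\in\C[H/H^{p^n}]$ by
\begin{equation}\label{eq:interp}
\omega(\Theta_n)=\prod_{\mfp\in S}\gamma_\mfp(\xi_\mfp)\prod_{\lambda\in\Sigma_n}\tau_\lambda(\xi_\lambda)\cdot\frac{L^{S\cup\Sigma_n}(E/L,\xi,1)}{\Omega},\qquad \xi=\chi\cdot(\omega\circ\rho_n),
\end{equation}
for all characters $\omega$. Then $\Theta_n$ has algebraic coefficients and lies in $\Lambda_n$.
\end{proposition}

\begin{proof}
The new vectors of the $\Pi_v\otimes\chi_v$, suitably translated, give an element $h\in\Qb[G(\A_L^{S\cup\infty})]$ such that the local integrals of $h\cW$ outside $S$ equal $L_v(E,\xi,1)$ whenever $\xi_v/\chi_v$ is unramified. Put
\[
g=h\prod_{\mfp\in S}g_\mfp\prod_{\lambda\in\Sigma_n}g_\lambda,
\]
with $g_\mfp$ and $g_\lambda$ as in Lemma \ref{lem:local1}. Let $W$ be $1+\mfp^m$ at $\mfp\in S$, with $m$ large, and $1+\lambda$ at $\lambda\in\Sigma_n$. At the other places let it be a fixed small subgroup. By \eqref{eq:hecke} and Lemma \ref{lem:local1}, the element $\langle\phi,\chi\rho_n\rangle_{g,W}$ satisfies \eqref{eq:interp} for some $\Omega$ that does not depend on the family or on $n$. The $g_\lambda$ have $p$-integral coefficients, so it only remains to scale $h$.
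\end{proof}

By condition (c) and the compactness of $\Lambda$, lifts of the elements $e_n^{-1}\Theta_n$ converge in $\Lambda[1/p]$ along a subsequence. We call any such limit $\cL$ an \emph{$L$-function of the family}.

\subsection{Derivatives in odd directions}

\begin{proposition}\label{prop:vanish}
Let $\mfp\in S$. There is an integer $c\geq0$ with the following property. Let $R$ be a $\Z_p$-algebra of finite cardinality, let $\epsilon\in R$ satisfy $\epsilon^2=0$, and assume that $\xi_\mfp=1+\epsilon t_\mfp$. If $g$ has $\mfp$-component $g_\mfp=\sm{\varpi^m}101$, and $W=(1+\mfp^m)W^\mfp$ is as in Lemma \ref{lem:dies}, then $p^c\langle\phi,\xi\rangle_{g,W}=0$.
\end{proposition}

\begin{proof}
For a $\Z_p[G(L_\mfp)]$-module $M$ write
\[
\mathbb H^i(M)=H^{i-1}\bigl(G(L),\Hom(\Delta_0,\Maps(G(\A_L^{\mfp\cup\infty})/U^\mfp,M))\bigr).
\]
Let $\mathbb H^i(M)_\Pi$ be the localization of $\mathbb H^i(M)[1/p]$ at the Hecke eigenvalues of $\Pi$. Let $V$ be the module of continuous functions $\PP^1(L_\mfp)\to\Z_p$ modulo constants, and denote $\Z_p$-duals by $*$. The cochains on the Bruhat--Tits tree give exact sequences
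\[
0\to V^*\to C^1\to C^0\to0,\qquad 0\to\Z_p\to C^0\to C^1\to0 .
\]
Since $\Pi_\mfp$ is the Steinberg representation, $\mathbb H^\bullet(C^0)_\Pi=0$ and $\mathbb H^d(C^1)_\Pi=\Q_p\phi$. This has two consequences. A non-zero multiple of $\phi$ is the value at $\one_{\mfo_\mfp}$ of a class $\Phi\in\mathbb H^d(V^*)$ with the Hecke eigenvalues of $\Pi$. Moreover there is a canonical isomorphism of lines
\[
\partial:\mathbb H^d(V^*)_\Pi\longrightarrow\mathbb H^{d+1}(\Z_p)_\Pi .
\]

For a continuous homomorphism $t:L_\mfp^\times\to\Z_p$, consider the pairs $(f,y)$ where $y\in\Z_p$ and $f:L_\mfp^2\setminus\{0\}\to\Z_p$ is continuous with $f(ax)=f(x)+y\,t(a)$. Let $\cE_t$ be the module of these pairs, modulo constant functions. It is an extension
\[
0\to V\to\cE_t\to\Z_p\to0
\]
whose class is linear in $t$. The connecting map of the dual sequence sends $\Phi$ to $l(t)\,\partial\Phi$, for some linear form $l$. Each $\sigma\in D_\mfp$ acts on the two lines and commutes with $\partial$, so $l(t\circ\sigma)=l(t)$. As $t_\mfp$ is odd, we get $l(t_\mfp)=0$. Hence a non-zero multiple of $\Phi$ lifts to a class $\tilde\Phi\in\mathbb H^d(\cE_{t_\mfp}^*)$.

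Attach to $(f,y)$ the function $h=f(x_1,x_2)-y\,t_\mfp(x_1)$ of $x_1/x_2$, normalized to vanish at $\infty$. This identifies $\cE_{t_\mfp}\otimes R$ with the set of pairs $(h,y)$ such that $h:L_\mfp^\times\to R$, $y\in R$, and $h+y\,t_\mfp\one_{\mfo_\mfp}$ extends to an element of $C_c(L_\mfp,R)$. The torus acts by translation on $h$ and trivially on $y$. Write $C^\mfp=C_c((\A_L^{\mfp\cup\infty})^\times/W^\mfp,R)$ and define
\[
j:C_c(L_\mfp,R)\otimes_RC^\mfp\longrightarrow\cE_{t_\mfp}\otimes C^\mfp,\qquad h\otimes h'\longmapsto\bigl(\xi_\mfp h,\,-\epsilon h(0)\bigr)\otimes\xi^\mfp h' .
\]
It is well defined because $\xi_\mfp=1+\epsilon t_\mfp$. It is $L^\times$-equivariant because $\xi$ is trivial on $L^\times$ and $\epsilon\,\xi_\mfp(a)=\epsilon$ for all $a$.

On functions that vanish near $0$, the map $j$ is multiplication by $\xi$ followed by the inclusion in $V\otimes C^\mfp$. Since $ag_\mfp\one_{\mfo_\mfp}=\one_{a(1+\mfp^m)}$, the cap product of $\tilde\Phi$ with $j(\eta)$ is a fixed non-zero multiple of $\langle\phi,\xi\rangle_{g,W}$. But $j(\eta)=0$ by Lemma \ref{lem:dies}.
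\end{proof}

\begin{corollary}\label{cor:vanish}
Every $L$-function of a family lies in $(A_\mfp^2,B_\mfp)\hat\Lambda$ for each $\mfp\in S_\chi$.
\end{corollary}

\begin{proof}
Apply the proposition with $R=\Lambda_n/(p^n,A_\mfp^2,B_\mfp)$ and $\epsilon=A_\mfp$ to each term of the element $g$ that defines $\Theta_n$. Then pass to the limit, using that ideals of $\Lambda$ are closed.
\end{proof}

\section{Plectic points}

\subsection{Plectic invariants}

A \emph{plectic datum} $(E,K/F,\chi,I)$ consists of:
\begin{itemize}
\item a totally imaginary quadratic extension $K/F$, and a modular elliptic curve $E/F$;
\item a set $I$ of $r\geq1$ primes above $p$ that do not split in $K$, at which $E$ has multiplicative reduction that is split over $K$;
\item a character $\chi$ of $C_K$ of finite order, trivial on $\A_F^\times$ and on $K_\mfp^\times$ for $\mfp\in I$.
\end{itemize}
We regard $I$ as a set of primes of either field. Let $\sigma$ generate $\Gal(K/F)$ and let $T$ be the torus $K^\times/F^\times$. Let $\hat T_\mfp$ be the $p$-adic completion of $T(F_\mfp)$, tensored over $\Z_p$ with $\C_p$. Homomorphisms $t_\mfp:T(F_\mfp)\to\Z_p$ define a linear form $t_I=\otimes\,t_\mfp$ on $\hat T_I=\bigotimes_{\mfp\in I}\hat T_\mfp$.

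We recall the plectic invariant $Q^I_\chi\in\hat T_I$ from \cite{FG1} and \cite[\S\S4, 6, 7]{HM}. If the sign of $L(E/K,\chi,s)$ is not $(-1)^r$, we put $Q^I_\chi=0$. Otherwise, by the theorem of Tunnell and Saito \cite{Tun,Sai}, there is a unique quaternion algebra $B\supset K$ with the following properties. It is split at $I$, and the Jacquet--Langlands transfer $\pi$ to $G=B^\times/F^\times$ satisfies $\Hom_{T(F_v)}(\pi_v\otimes\chi_v,\C)\neq0$ at every other place. These spaces have dimension one, and $B$ ramifies at all real places.

Let $s$ be the number of complex places of $F$. Let $V_I$ be the completed tensor product of the continuous Steinberg representations at $I$, twisted by the unramified quadratic character at the primes where $E/F$ has non-split reduction. Let $\pi^I$ be the $\Qb$-model of the finite part of $\pi$ outside $I$. There is an equivariant linear map sending $f\in\pi^I$ to a class
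\[
\Phi_f\in H^s\bigl(G(F),\Maps(G(\A_F^{I\cup\infty})/U,V_I^*)\bigr)\otimes\Qb,
\]
where $U$ fixes $f$. Its value at $v\in\pi_I$ is the Eichler--Shimura class of $v\otimes f$, divided by a period. For small $W\subseteq U\cap T(\A_F^{I\cup\infty})$, the relative units give a fundamental class $\eta\in H_s(T(F),C_c(T(\A_F^{I\cup\infty})/W,\Z))$, as in \S\ref{sec:fund}.

The group $T(F_\mfp)$ acts simply transitively on $\PP^1(F_\mfp)$. Thus a continuous function on $T(F_I)$ defines an element of $V_I$, and this element is zero if the function is constant in one of the variables. A character $\xi$ of $T(\A_F)/T(F)W$ gives a $T(F)$-invariant element $\xi_I\otimes\xi^I$, and hence a cap product $\langle\Phi_f,\xi\rangle_W$ with $\eta$. If $\xi$ is complex-valued of finite order, then
\begin{equation}\label{eq:toric}
\langle\Phi_f,\xi\rangle_W=\frac{1}{\Omega_T\vol(W)}\int_{T(\A_F)/T(F)}(f_\infty\otimes\xi_I\otimes f)(x)\,\xi(x)\,dx .
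\end{equation}
Here $\Omega_T\in\C^\times$ is fixed, and $f_\infty$ is a fixed vector on which the archimedean toric functional does not vanish (see the proof of the interpolation formula in \cite[\S5.3]{HM}).

Each $t_\mfp$ is translation invariant modulo constants, so $t_I\otimes\chi^I$ is also $T(F)$-invariant. We define $Q^I_\chi(f)$ by
\begin{equation}\label{eq:defQ}
t_I\bigl(Q^I_\chi(f)\bigr)=\vol(W)\,\langle\Phi_f,t_I\otimes\chi^I\rangle_W .
\end{equation}
Let $z_\mfp,\bar z_\mfp$ be the fixed points of $T(F_\mfp)$. The function $x\mapsto(x-\bar z_\mfp)/(x-z_\mfp)$ identifies $\PP^1(F_\mfp)$ with the group of elements of norm one. So \eqref{eq:defQ} is the multiplicative integral over $\otimes_\mfp(\bar z_\mfp-z_\mfp)$. Up to a rational factor it is the invariant $\prod_\mfp(\sigma_\mfp-1)P^I_\chi$ of \cite{HM}.

By local multiplicity one, $Q^I_\chi(f)=\mu_\chi(f)\,Q^I_\chi$, where $\mu_\chi\neq0$ is the equivariant $\Qb$-linear form on $\pi^I$. This defines $Q^I_\chi$ up to $\Qb^\times$. Conjugation by an element of $B^\times$ that induces $\sigma$ on $K$ acts trivially on cohomology. It changes $\eta$ and $t_I$ by signs and inverts $\chi$. Therefore
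\begin{equation}\label{eq:inverse}
Q^I_{\chi^{-1}}\doteq Q^I_\chi .
\end{equation}

\subsection{Conjectures}

Let $E(K)_\chi$ be the $\chi$-eigenspace of $E(\Qb)\otimes\Qb$. Tate uniformization gives maps $\iota_\mfp:E(K)_\chi\to\hat T_\mfp$, and we put
\[
\det(y_1\wedge\dots\wedge y_r)=\det\bigl(\iota_{\mfp_i}(y_j)\bigr)\in\hat T_I .
\]
For plectic invariants, and with coefficients in $\Qb$, the conjectures of \cite{FG1} read as follows (see also \cite[\S6.3]{HM}).

\begin{conjecture}\label{conj}
Assume that $\dim E(K)_\chi\geq r$. Then $Q^I_\chi\in\det\bigl(\bigwedge^rE(K)_\chi\bigr)$. If $Q^I_\chi\neq0$, then $\dim E(K)_\chi=r$.
\end{conjecture}

The following known case is our only geometric input.

\begin{theorem}\label{thm:heegner}
Assume that $F$ is totally real, $I=\{\mfp\}$ and $\mfp$ is inert in $K$. There is $y_\chi\in E(K)_\chi$ with $Q^\mfp_\chi\doteq\iota_\mfp(y_\chi)$. It is non-zero if and only if $L(E/K,\chi,s)$ has a simple zero at $s=1$, and then it spans $E(K)_\chi$. If $\chi^2\neq1$ and $y_\chi\neq0$, then $\iota_\mfp(y_\chi)\neq0$.
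\end{theorem}

\begin{proof}
If the sign is $+1$, take $y_\chi=0$. Otherwise $y_\chi$ is a Heegner point, by the Cerednik--Drinfeld uniformization \cite{BD98,Mok}. The next two assertions are the theorems of Gross--Zagier and Kolyvagin, in the form of \cite{YZZ} and \cite{Nek}.

Frobenius at $\mfp$ maps $E(K)_\chi$ to $E(K)_{\chi^{-1}}$. So if $\chi^2\neq1$, the points $y_\chi\pm\mathrm{Frob}_\mfp\,y_\chi$ are non-zero. The logarithm of one of them vanishes if $\iota_\mfp(y_\chi)=0$. But the $p$-adic logarithm is injective on $E(\Qb)\otimes\Qb$, by the $p$-adic analytic subgroup theorem \cite{FP} applied to the powers of $E$.
\end{proof}

\section{Exceptional zero formulas}

\subsection{The weighted leading term}

\begin{theorem}\label{thm:poly}
There are unique constants $\cQ_I\in\C_p$, for $I\subseteq S_\chi$, such that every $L$-function $\cL$ of every family satisfies
\begin{equation}\label{eq:lead}
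\cL\equiv\sum_{I\subseteq S_\chi}\cQ_I\prod_{\mfp\in I}A_\mfp^2\prod_{\mfp\in S_\chi\setminus I}B_\mfp\pmod{\mfm J},\qquad J=\prod_{\mfp\in S_\chi}(A_\mfp^2,B_\mfp)\subseteq\hat\Lambda .
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that the $\alpha_\mfp,\beta_\mfp$ are independent in $H$. Then the $A_\mfp,B_\mfp$ are part of a system of coordinates of $\hat\Lambda$. Hence $J=\bigcap_\mfp(A_\mfp^2,B_\mfp)$, and the monomials in \eqref{eq:lead} form a basis of $J/\mfm J$. By Corollary \ref{cor:vanish}, the congruence holds with unique coefficients. Define $\cQ_I$ in this way from one $L$-function $\cL_0$ of a free family.

Now let $\cL$ be an $L$-function of any family. Pass to the subsequences that define $\cL$ and $\cL_0$, and let $\cL_1$ be an $L$-function of the product of the two families. The first paragraph applies to $\cL_1$.

Compare \eqref{eq:interp} for the product and for one of its factors. The projection of the normalized element of the product is the normalized element of the factor, multiplied by
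\[
\prod_\lambda\frac{P_\lambda(\chi\rho_n(\lambda))}{P_\lambda(\chi(\lambda))},
\]
where $\lambda$ runs over the additional auxiliary primes. These multipliers have bounded denominators and augmentation $1$. So the two projections of $\cL_1$ are $\cL_0$ and $\cL$, up to factors in $1+\mfm$. The first projection shows that the coefficients of $\cL_1$ are the $\cQ_I$. The second gives \eqref{eq:lead} for $\cL$.
\end{proof}

We collect the coefficients in the \emph{plectic polynomial}
\[
\cP_{L,\chi}=\sum_{I\subseteq S_\chi}\cQ_I\prod_{\mfp\in S_\chi\setminus I}X_\mfp .
\]

\begin{proposition}\label{prop:props}
\begin{itemize}
\item[(i)] Up to $\doteq$, the constant $\cQ_I$ does not change when $S$ is replaced by $I$. In particular $\cQ_\emptyset\doteq L(E/L,\chi,1)/\Omega_0$.
\item[(ii)] $\cP_{L,\chi}$ does not change when some $t_\mfp$ is replaced by $-t_\mfp$.
\item[(iii)] If an automorphism $\theta$ of $L$ preserves $\Pi$, $\chi$, $S$ and the collection $(t_\mfp)$, then $\cQ_{\theta I}=\cQ_I$.
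\end{itemize}
\end{proposition}

\begin{proof}
In a free family, drop the coordinates corresponding to $\alpha_\mfp$ for $\mfp\notin I$, and to $\beta_\mfp$ for $\mfp\notin S_\chi$. The result is a family for both $S$ and $I$. By \eqref{eq:interp} and \eqref{eq:gamma}, its element $\Theta_n$ for $S$ is its element for $I$ multiplied by a fixed non-zero algebraic number, by a group element, and by $\prod_{\mfp\in S_\chi\setminus I}B_\mfp$. This proves (i). For (ii), replace $\alpha_\mfp$ by $\alpha_\mfp^{-1}$. For (iii), transport a free family by $\theta$; this does not change the right-hand side of \eqref{eq:interp}.
\end{proof}

\subsection{The coefficients}

\begin{theorem}\label{thm:coeff}
Let $(E,K/F,\chi,I)$ be a plectic datum, let $L=K$ and $I\subseteq S$. Assume that $t_\mfp$ is trivial on $F_\mfp^\times$ for all $\mfp\in I$. Then
\[
\cQ_I\doteq t_I(Q^I_\chi)^2 .
\]
\end{theorem}

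\begin{proof}
By Proposition \ref{prop:props} we may assume that $S=I$. If the sign is $(-1)^r$, choose pure tensors $f^\pm\in\pi^I$ with $\mu_{\chi^{\pm1}}(f^\pm)\neq0$ and with $\Phi_{f^\pm}$ integral. Let $\Sigma$ be a finite $\sigma$-stable set of primes that contains those above $p$ and outside which all our data are unramified.

Take a free family that is trivial at $\Sigma\setminus I$. Drop the coordinates corresponding to the $\beta_\mfp$. Replace $\rho_n$ by $\rho_n/(\rho_n\circ\sigma)$, and $\Sigma_n$ by $\Sigma_n\cup\sigma\Sigma_n$. In the new family the characters are trivial on $\A_F^\times$, the $\alpha_\mfp$ are independent and $\beta_\mfp=1$. Put $A=\prod_{\mfp\in I}A_\mfp$. By Theorem \ref{thm:poly},
\begin{equation}\label{eq:step0}
\cL\equiv\cQ_IA^2\pmod{\mfm A^2}.
\end{equation}

Choose a positive integer $M$ that lies in $t_\mfp(\mfo_\mfp^\times)$ for every $\mfp\in I$, and put $D=\prod_{\mfp\in I}(\alpha_\mfp^M-1)$. If $\omega(D)\neq0$, then $\xi=\chi\cdot(\omega\circ\rho_n)$ is ramified at all $\mfp\in I$. The Steinberg representation contains every character of $T(F_\mfp)$ except the trivial one. By Tunnell and Saito, the sign of $L(E/K,\xi,s)$ is therefore $(-1)^r$ times that of $L(E/K,\chi,s)$. If the latter is not $(-1)^r$, we get $D\Theta_n=0$, so $\cL=0$ and $\cQ_I=0$, as required.

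Assume now that the sign is $(-1)^r$. The primes of $F$ below $\Sigma_n$ split in $K$. At each such prime $\lambda$ we identify $T$ with the diagonal torus. Let $g=\prod_\lambda g_\lambda$, let $W$ be $1+\lambda$ at these primes and fixed elsewhere, and put
\[
\Theta_n^\pm=\langle\Phi_{gf^\pm},(\chi\rho_n)^{\pm1}\rangle_W\in\Lambda_n .
\]
These elements have algebraic coefficients. We claim that
\begin{equation}\label{eq:step1}
D\,\Theta_n^+\Theta_n^-=\kappa\,D\,\Theta_n,
\end{equation}
where $\kappa\in\C^\times$ depends neither on $n$ nor on the $t_\mfp$.

It suffices to evaluate at characters with $\omega(D)\neq0$. By \eqref{eq:toric} and Waldspurger's formula \cite{Wal}, the number $\omega(\Theta_n^+\Theta_n^-)$ is a fixed multiple of $\vol(W)^{-2}L(E/K,\xi,1)$ times the product of the normalized local toric integrals. These integrals are as follows.
\begin{itemize}
\item Outside $\Sigma\cup\Sigma_n$ they equal $1$. At $\Sigma\setminus I$ and at infinity they are fixed and non-zero, since there $\xi_v=\chi_v$.
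\item At a split prime, the normalized toric integral is the product of the Hecke integrals for $\xi_\lambda$ and $\xi_\lambda^{-1}$, divided by the local $L$-factor \cite{Wal,CST}. By Lemma \ref{lem:local1}, together with the volume of $W_\lambda$ this contributes $\tau_\lambda(\xi_\lambda)\tau_\lambda(\xi_\lambda^{-1})$ and removes the Euler factors above $\lambda$.
\item At $\mfp\in I$ the vectors $\xi_\mfp^{\pm1}$ are eigenvectors for $T(F_\mfp)$ and the local $L$-factor is $1$. The toric integral is thus a fixed multiple of the invariant pairing $(\xi_\mfp,\xi_\mfp^{-1})$. By Lemma \ref{lem:local2} it is a fixed multiple of $\gamma_\mfp(\xi_\mfp)$.
\end{itemize}
Comparing with \eqref{eq:interp} gives \eqref{eq:step1}. If $\kappa$ is transcendental, both sides of \eqref{eq:step1} vanish and we may replace $\kappa$ by $1$. So we can assume that $\kappa\in\Qb^\times$.

In $V_I$ the function $\otimes_\mfp\,\alpha_\mfp^{\pm t_\mfp}$ equals $\otimes_\mfp(\alpha_\mfp^{\pm t_\mfp}-1)$. Hence the invariant element attached to $(\chi\rho_n)^{\pm1}$ is congruent to $(\pm1)^rA\cdot t_I\otimes(\chi^I)^{\pm1}$ modulo $(p^n,\mfm A)$. At $\lambda$ the form $\mu_{\chi^{\pm1}}$ is proportional to the Hecke integral. So \eqref{eq:defQ} and Lemma \ref{lem:local1} give
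\[
\Theta_n^\pm\equiv c^\pm\prod_\lambda P_\lambda\bigl(\chi(\lambda)^{\pm1}\bigr)\cdot t_I(Q^I_{\chi^{\pm1}})\,A\pmod{(p^n,\mfm A)},
\]
with fixed $c^\pm\in\Qb^\times$. The two Euler products multiply to $e_n$. Divide \eqref{eq:step1} by $e_n$, pass to the limit along a subsequence, and cancel $D$ in the domain $\hat\Lambda$. We obtain
\[
\kappa\,\cL\equiv c^+c^-\,t_I(Q^I_\chi)\,t_I(Q^I_{\chi^{-1}})\,A^2\pmod{\mfm A^2}.
\]
The theorem follows from \eqref{eq:step0} and \eqref{eq:inverse}.
\end{proof}

\subsection{Artin formalism}

\begin{theorem}\label{thm:artin}
Let $L'/L$ be a finite abelian extension, and assume that $S_\chi=S$. Let $S'$ be the set of primes of $L'$ above $S$. For $\mfP\mid\mfp$ put $t_\mfP=t_\mfp\circ\N$, assume that it is odd, and let $f_\mfp$ be the residue degree. Then
\[
\cP_{L',\chi\circ\N}\big|_{X_\mfP=f_\mfp X_\mfp}\doteq\prod_\nu\cP_{L,\chi\nu},
\]
where $\nu$ runs over the characters of $\Gal(L'/L)$.
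\end{theorem}

\begin{proof}
Take a free family over $L$ whose auxiliary primes split completely in $L'$. Let $\Theta_{n,\nu}$ be its elements for $\chi\nu$. The characters $\rho_n\circ\N$, with the primes above $\Sigma_n$, form a family over $L'$ in which $\alpha_\mfP=\alpha_\mfp$ and $\beta_\mfP=\beta_\mfp^{f_\mfp}$. Let $\Theta_n'$ be its elements.

We compare the three factors of \eqref{eq:interp}. The partial $L$-function of $E/L'$ twisted by $\xi\circ\N$ is the product of those of $E/L$ twisted by the $\xi\nu$. The Gauss sums match, and so do the numbers $e_n$, because each $\lambda$ splits. By the inductivity of local constants \cite[\S3.4]{Tat},
\[
\prod_{\mfP\mid\mfp}\gamma_\mfP(\xi_\mfp\circ\N)=c_\mfp\prod_\nu\gamma_\mfp(\xi_\mfp\nu_\mfp),
\]
with $c_\mfp\neq0$ independent of $\xi$. Hence $\Theta_n'=\kappa\prod_\nu\Theta_{n,\nu}$ for a fixed $\kappa\in\C^\times$. As before, either $\kappa$ is algebraic or both sides always vanish. Passing to the limit we get $\cL'\doteq\prod_\nu\cL_\nu$.

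Let $n_\mfp$ be the number of primes of $L'$ above $\mfp$. It is also the number of $\nu$ with $\nu_\mfp=1$. Both sides lie in $J'=\prod_\mfp(A_\mfp^2,B_\mfp)^{n_\mfp}$, and the monomials $\prod_\mfp A_\mfp^{2(n_\mfp-i_\mfp)}B_\mfp^{i_\mfp}$ form a basis of $J'/\mfm J'$. Apply Theorem \ref{thm:poly} to $\cL'$ and to each $\cL_\nu$. Since $B_\mfP\equiv f_\mfp B_\mfp\pmod{\mfm B_\mfp}$, comparing coefficients gives the result.
\end{proof}

\section{Algebraicity of plectic invariants}

If $t_I(Q)^2=c\,t_I(Q')^2$ for all choices of the $t_\mfp$, then $Q=\pm\sqrt c\,Q'$, because this is an identity of polynomials in the $t_\mfp$. We use this without further comment.

\subsection{Darmon points}

\begin{theorem}\label{thm:rankone}
Let $(E,K/F,\chi,\{\mfp\})$ be a plectic datum of sign $-1$. Let $F'/F$ be a finite extension not containing $K$, such that $K'=F'K$ is solvable and Galois over $F$ and $E/F'$ is modular. Let $\mfp'\mid\mfp$ be a prime of $F'$ that does not split in $K'$, and put $\chi'=\chi\circ\N$. Then
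\[
L^*(s)=\frac{L(E/K',\chi',s)}{L(E/K,\chi,s)}
\]
is entire, and there is $c\in\Qb$, non-zero if and only if $L^*(1)\neq0$, such that
\[
\N_{K'_{\mfp'}/K_\mfp}\bigl(Q^{\mfp'}_{\chi'}\bigr)=c\,Q^\mfp_\chi .
\]
Assume moreover that $F$ is totally real, that $\mfp$ is inert in $K$ and that $F'_{\mfp'}=F_\mfp$. Then $Q^{\mfp'}_{\chi'}\in\iota_{\mfp'}(E(K')_{\chi'})$. If it is non-zero, then $L(E/K',\chi',s)$ has a simple zero at $s=1$. The converse holds if $\chi^2\neq1$.
\end{theorem}

\begin{proof}
Let $K=K_0\subset\dots\subset K_m=K'$ be the fixed fields of the derived series of $\Gal(K'/K)$. Each $K_j$ is Galois over $F$, and each $K_{j+1}/K_j$ is abelian. Put $\chi_j=\chi\circ\N$. Then
\[
L^*(s)=\prod_j\prod_{\nu\neq1}L(E/K_j,\chi_j\nu,s),
\]
where $\nu$ runs over the characters of $\Gal(K_{j+1}/K_j)$. All the factors are entire. The same factorization shows that $L(E/K_j,\chi_j,1)=0$ for every $j$.

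Let $t:T(F_\mfp)\to\Z_p$ be non-zero. Over $K_j$, take for $S$ all the $n_j$ primes above $\mfp$, with the homomorphisms $t\circ\N$. These are trivial on $F_\mfp^\times$, so they are odd. By Proposition \ref{prop:props} we have $\cQ_\emptyset=0$, and the constants $\cQ_{\{\mfP\}}$ have a common value $q_j$. Setting all the variables equal to $X$, we get
\[
\cP_{K_j,\chi_j}=n_jq_jX^{n_j-1}+\text{terms of lower degree}.
\]
For $\nu\neq1$, the polynomial $\cP_{K_j,\chi_j\nu}$ has degree at most $\#S_{\chi_j\nu}$, and its coefficient in that degree is its constant $\cQ_\emptyset$. These degrees add up to $n_{j+1}-n_j$. Compare the coefficients of $X^{n_{j+1}-1}$ in Theorem \ref{thm:artin}:
\[
q_{j+1}\doteq q_j\prod_{\nu\neq1}\frac{L(E/K_j,\chi_j\nu,1)}{\Omega_0(K_j)} .
\]
By Theorem \ref{thm:coeff} we have $q_0\doteq t(Q^\mfp_\chi)^2$. The homomorphism $t\circ\N$ is trivial on $F'^\times_{\mfp'}$, so the same theorem gives $q_m\doteq t(\N Q^{\mfp'}_{\chi'})^2$. This proves the formula. The last assertions follow from Theorem \ref{thm:heegner}, since $E(K)_\chi\subseteq E(K')_{\chi'}$.
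\end{proof}

\begin{remark}
Let $F'$ be a complex cubic field, $K'$ its Galois closure and $K$ its quadratic resolvent. Every $E/\Q$ is modular over $F'$ by \cite{JPSS}. Let $p$ be a prime of multiplicative reduction that is unramified in $K'$ and inert in $K$. Then $F'$ has a prime of degree one above $p$ that is inert in $K'$. So the whole theorem applies to every $\chi$ of sign $-1$.
\end{remark}

\subsection{Higher rank}

\begin{theorem}\label{thm:higher}
Let $(E,K/F,\chi,\{\mfp\})$ be a plectic datum with $F$ totally real and $\mfp$ inert. Let $K'/K$ be an abelian extension of degree $r$ whose characters $\nu$ are trivial on $\A_F^\times$ and on $K_\mfp^\times$. Let $I'$ be the set of the $r$ primes of $K'$ above $\mfp$, and put $\chi'=\chi\circ\N$. Let $F'\subset K'$ be any subfield such that $(E,K'/F',\chi',I')$ is a plectic datum. If $t:K_\mfp^\times\to\Z_p$ is trivial on $F_\mfp^\times$ and on the completions of $F'^\times$ at $I'$, then
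\[
t^{\otimes r}\bigl(Q^{I'}_{\chi'}\bigr)\doteq t^{\otimes r}\Bigl(\det\bigl(\textstyle\bigwedge_\nu y_{\chi\nu}\bigr)\Bigr).
\]
If this number is non-zero, then $\dim E(K')_{\chi'}=\mathrm{ord}_{s=1}L(E/K',\chi',s)=r$.

In particular, let $F'/F$ be a polyquadratic extension of any signature in which $\mfp$ splits completely, let $K'=F'K$, and assume that $F_\mfp=\Q_p$. Then $Q^{I'}_{\chi'}\doteq\det(\bigwedge_\nu y_{\chi\nu})$, and Conjecture \ref{conj} holds for $(E,K'/F',\chi',I')$.
\end{theorem}

\begin{proof}
We may assume that $t\neq0$. It is odd at $\mfp$ and at every prime of $I'$. Take constant terms in Theorem \ref{thm:artin}. Apply Theorem \ref{thm:coeff} to $K'/F'$ on the left and to $K/F$ on the right. With Theorem \ref{thm:heegner}, this gives
\[
t^{\otimes r}\bigl(Q^{I'}_{\chi'}\bigr)^2\doteq\prod_\nu t\bigl(\iota_\mfp(y_{\chi\nu})\bigr)^2 .
\]
The embeddings at the primes of $I'$ differ from the one at $\mfp$ by lifts $\theta_1,\dots,\theta_r$ of the elements of $\Gal(K'/K)$. Hence
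\[
t^{\otimes r}\Bigl(\det\bigl(\textstyle\bigwedge_\nu y_{\chi\nu}\bigr)\Bigr)=\det\bigl(\chi\nu(\theta_i)\bigr)_{i,\nu}\;\displaystyle\prod_\nu t\bigl(\iota_\mfp(y_{\chi\nu})\bigr),
\]
and the determinant of character values is a non-zero algebraic number. This proves the formula.

If its value is non-zero, then every $y_{\chi\nu}$ is non-zero. By Theorem \ref{thm:heegner}, each $\chi\nu$ then contributes exactly one to each rank. In the polyquadratic case $\hat T_{I'}$ has dimension one, so $t^{\otimes r}$ is injective.
\end{proof}

\begin{corollary}\label{cor:many}
Let $E/\Q$ have conductor $N$ and multiplicative reduction at $p$. Let $K$ be an imaginary quadratic field in which $p$ is inert, such that $L(E/K,s)$ has sign $-1$. Let $F'$ be a real or imaginary polyquadratic field of degree $r$ in which $p$ splits completely. Assume that $N$, $\mathrm{disc}(K)$ and $\mathrm{disc}(F')$ are pairwise coprime, and let $\ell$ be an odd prime that divides neither of them nor the class number of $K$.

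Then, for all but finitely many characters $\chi$ of finite order of the anticyclotomic $\Z_\ell$-extension of $K$, the invariant $Q^{I'}_{\chi'}$ is non-zero and equals the determinant of a basis of $E(F'K)_{\chi'}$.
\end{corollary}

\begin{proof}
Each $L(E/K,\chi\nu,s)$ is the twist by $\chi$ of the $L$-function of a quadratic twist of $E$, and it has sign $-1$. By \cite[Theorem 1.5]{CV}, for each $\nu$ and each large $n$ it has a simple zero for some $\chi$ of order $\ell^n$. The characters of a given order are Galois conjugate, and so are their Heegner points. Hence all the $y_{\chi\nu}$ are non-zero when $\chi$ has large order. Now apply Theorems \ref{thm:heegner} and \ref{thm:higher}.
\end{proof}

\begin{remark}\label{rem:class}
In Theorem \ref{thm:higher} the field $F'$ need not contain $F$. Let $E/\Q$ have multiplicative reduction at $p$. Let $M$ be an imaginary quadratic field in which $p$ is inert, and let $F'$ be a ring class field of $M$ of conductor prime to $p$. Take for $F$ a real quadratic field ramified at $p$, and put $K=FM$ and $K'=FF'$. The hypotheses hold with $\chi=1$, and there is a non-zero $t$, unique up to scalars. The theorem computes one coordinate of a plectic invariant of rank $[F':M]$ over the totally complex field $F'$.
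\end{remark}

\subsection{Varying the quadratic extension}

In our last application $F$ and $E/F$ are arbitrary. If $E(F)$ has rank $r$, Conjecture \ref{conj} suggests that the plectic invariants of rank $r$ lie on one line as $K$ varies.

\begin{theorem}\label{thm:vary}
Let $(E,K_1/F,1,I)$ and $(E,K_2/F,1,I)$ be plectic data with $K_1\neq K_2$ and $K_{1,\mfp}\simeq K_{2,\mfp}$ for all $\mfp\in I$. Let $K_3$ be the third quadratic extension of $F$ in $K_1K_2$, and let $E_i$ be the twist of $E$ by $K_i$. Assume that $L(E,1)=0$, that $L(E_2,1)L(E_3,1)\neq0$, and that $Q^{I_0}(K_2)=0$ for all non-empty $I_0\subsetneq I$. Then
\[
Q^I(K_1)=c\,Q^I(K_2),
\]
where $c\in\Qb$ can be taken non-zero if $L(E_1,1)\neq0$, and zero otherwise.
\end{theorem}

\begin{proof}
Take $S=I$, and let $\nu_i$ be the character of $K_1K_2/K_i$. Each $\mfp\in I$ has two primes above it in $K_1K_2$. The pullbacks of $t_\mfp$ from $K_1$ and from $K_2$ agree at one of them and are opposite at the other. By Proposition \ref{prop:props}(ii) and Theorem \ref{thm:artin},
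\[
\cP_{K_1,1}\,\cP_{K_1,\nu_1}\doteq\cP_{K_2,1}\,\cP_{K_2,\nu_2}.
\]
By hypothesis and Theorem \ref{thm:coeff}, the polynomial $\cP_{K_2,1}$ is constant. So the right-hand side has total degree at most $r$. The coefficient of $\prod_\mfp X_\mfp$ in $\cP_{K_1,\nu_1}$ is a non-zero multiple of $L(E_2,1)L(E_3,1)$, so $\cP_{K_1,1}$ is constant too. The same coefficient in $\cP_{K_2,\nu_2}$ is a non-zero multiple of $L(E_1,1)L(E_3,1)$, and both coefficients are algebraic. Compare the coefficients of $\prod_\mfp X_\mfp$ on the two sides and apply Theorem \ref{thm:coeff}.
\end{proof}

\section{Appendix: Local integrals}

Let $\varpi$ be a uniformizer at $\mfp\in S$, and let $\lambda\mid\ell$ be as in \S2. Define
\[
g_\mfp=\sm{\varpi^m}101,\qquad g_\lambda=-\sm1{\ell^{-1}}01\cdot P_\lambda\Bigl(\sm{\ell^{-1}}001\Bigr)\in\Z[1/\ell]\bigl[\PGL_2(L_\lambda)\bigr].
\]
Then $g_\mfp^{-1}(1+\mfp^m)g_\mfp$ lies in the Iwahori subgroup. Similarly, $g^{-1}(1+\lambda)g\subseteq\PGL_2(\mfo_\lambda)$ for each of the three matrices $g$ that occur in $g_\lambda$.

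\begin{lemma}\label{lem:local1}
There is $c\in\Qb^\times$ such that, for all characters $\xi$ of finite order that are trivial on $1+\mfp^m$ and on $1+\lambda$ respectively,
\[
\frac{1}{\vol(1+\mfp^m)}\int_{L_\mfp^\times}\cW_\mfp(ag_\mfp)\xi(a)\,d^\times a=c\,\gamma_\mfp(\xi),\qquad
\frac{1}{\vol(1+\lambda)}\int_{L_\lambda^\times}\cW_\lambda(ag_\lambda)\xi(a)\,d^\times a=\tau_\lambda(\xi).
\]
The constant $c$ does not depend on $m\geq1$.
\end{lemma}

\begin{proof}
Up to a constant, $\cW_\mfp(a)=|a|\one_{\mathfrak d^{-1}}(a)$. Hence
\[
\cW_\mfp(ag_\mfp)=\psi(a)\,|a\varpi^m|\,\one_{\mfp^{-m}\mathfrak d^{-1}}(a).
\]
The ratio $|\varpi^m|/\vol(1+\mfp^m)$ is independent of $m$. Moreover $\xi\psi$ has integral zero over each coset of $1+\mfp^m$ outside $\mfp^{-m}\mathfrak d^{-1}$. This gives the first formula.

At $\lambda$ we have $\sum_j\cW_\lambda(\ell^j)x^j=P_\lambda(x)^{-1}$. Therefore $\cW_\lambda(ag_\lambda)=-\psi(a/\ell)\one_{\mfo_\lambda^\times}(a)$, which gives the second.
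\end{proof}

Now let $K_\mfp/F_\mfp$ be a quadratic field extension. The invariant pairing on the Steinberg representation of $\PGL_2(F_\mfp)$ is
\[
(f,f')=\iint\frac{(f(x)-f(y))(f'(x)-f'(y))}{|x-y|^2}\,dx\,dy .
\]

\begin{lemma}\label{lem:local2}
There is $c\neq0$ such that $(\xi,\xi^{-1})=c\,\gamma_\mfp(\xi)$ for every ramified character $\xi$ of $K_\mfp^\times/F_\mfp^\times$ that is trivial on the torsion subgroup.
\end{lemma}

\begin{proof}
Let $q$ be the cardinality of the residue field of $F_\mfp$, and write $\mfo_{K_\mfp}=\mfo_{F_\mfp}+\vartheta\mfo_{F_\mfp}$. Let $T_j$ be the image of $(\mfo_{F_\mfp}+\mfp^j\vartheta)^\times$ in $T(F_\mfp)$, and let $n\geq1$ be minimal with $\xi(T_n)=1$. In the coordinate given by the torus, $(\xi,\xi^{-1})$ is a fixed multiple of
\[
Z=\frac1{\vol(T_0)}\int_{T(F_\mfp)}\bigl(1-\xi(u)\bigr)k(u)\,du,\qquad k(a+b\vartheta)=\frac{|\N(a+b\vartheta)|}{|b|^2}.
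\]
We have $k=q^{2j}$ on $T_j\setminus T_{j+1}$. The integral of $1-\xi$ over $T_j$ is $\vol(T_j)$ for $j<n$, and zero for $j\geq n$.

If $K_\mfp/F_\mfp$ is unramified, then $T(F_\mfp)=T_0$ and $[T_0:T_j]=(q+1)q^{j-1}$ for $j\geq1$. Thus
\[
Z=1+\sum_{j=1}^{n-1}\frac{q^{2j}-q^{2j-2}}{(q+1)q^{j-1}}=q^{n-1}.
\]
If it is ramified, then $T_0$ has index two, $k=q^{-1}$ outside $T_0$, and $[T_0:T_j]=q^j$. Thus
\[
Z=1+q^{-1}+\sum_{j=1}^{n-1}\frac{q^{2j}-q^{2j-2}}{q^j}=(q+1)q^{n-2}.
\]

In both cases the conductor of $\xi$, as a character of $K_\mfp^\times$, has norm $q^{2n}$. So $\gamma_\mfp(\xi)$ is a fixed multiple of $q^n\,\varepsilon(1/2,\xi^{-1},\psi)$. By the theorem of Fr\"ohlich and Queyrut \cite{FQ}, this root number is $\xi(\delta)$, where $\delta\in K_\mfp^\times$ has trace zero. Since $\delta^2\in F_\mfp^\times$, we have $\xi(\delta)=1$.
\end{proof}

\end{document}
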